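\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Threshold input intensity for instability and chaos in double-cavity optical bistability of a three-level ladder system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically how little light can destabilize three-level ladder atoms shared by two driven cavities in the mean-field limit. The input $y_2$ on the lower transition can be arbitrarily weak. The input $y_1$ on the upper transition then has the exact threshold $|y_1|^2=4\gamma_2/\gamma_1$, where $2\gamma_1$ and $2\gamma_2$ are the upper and lower decay rates. Below it the steady state is unique and stable for all cooperative parameters, detunings and cavity decays. Above it this fails. We also prove the existence of strange attractors, previously seen in this model only numerically. For equal atomic decays they occur near $|y_1|=2.47$ with arbitrarily small $|y_2|$. A global convergence theorem bounds the threshold for chaos from below, and the two bounds meet at the instability threshold in the limit of a long-lived upper level and a bad upper cavity.
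\end{abstract}
\maketitle

\section{Introduction}

Optical bistability (OB) is a standard setting for nonlinear dynamics~\cite{lugiato}. For any use of its instabilities, a basic question is how much light they require.

Chaos in OB was predicted for delayed feedback by Ikeda \emph{et al.}~\cite{ikeda}. It was studied in three-level and two-photon models by Savage \emph{et al.}~\cite{savage} and Grangier \emph{et al.}~\cite{grangier}, and observed with $\Lambda$ atoms in a single cavity~\cite{yang}. Babu and Wanare~\cite{bw,bw1} gave both fields of a ladder system their own cavity, and found numerically a period-doubling route to chaos at low input. For equal atomic decays they report chaos at $(|y_1|,|y_2|)=(23,32.47)$ and $(25,13)$. Their later study of $\Lambda$ and V atoms~\cite{bw2} shows chaos at $(0.5,95.2)$ and $(15,47)$, respectively. We know of no proof of chaos for the double-cavity model, and no lower bound on the input it needs.

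We supply both for the model of Ref.~\cite{bw}. We find the exact instability threshold for a weak lower field, optimized over all detunings and cavity parameters. We then prove that strange attractors exist within a constant factor of this threshold for every ratio of atomic decays, and arbitrarily close to it in a suitable limit. For the atoms of Ref.~\cite{bw}, the total input intensity $|y_1|^2+|y_2|^2$ is more than a hundred times lower than at the points above.

Two tools are borrowed. The first is the contraction of the Bures metric~\cite{petz}, which Rouchon and Sarlette~\cite{rs} used as a Lyapunov function for linear master equations. The new step here is to control the cavity feedback, uniformly in its strength. The second is the theorem that a generic triple-zero singularity unfolds chaos~\cite{acst,ir,bir}, which has been applied to other coupled systems in Refs.~\cite{drubi,nijholt}.

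Section~\ref{model} sets out the model. Section~\ref{stab} derives the stability bounds, Sec.~\ref{dyn} proves the existence of chaos, and Sec.~\ref{conc} collects the conclusions and the questions left open.

\section{Theoretical model}\label{model}

The levels are $|1\rangle$ (upper), $|2\rangle$ and $|3\rangle$ (ground). The equations of Ref.~\cite{bw} are
\begin{gather}
\dot x_1=\kappa_1[y_1-(1+i\theta_1)x_1+2iC_1\rho_{12}],\qquad
\dot x_2=\kappa_2[y_2-(1+i\theta_2)x_2+2iC_2\rho_{23}],\label{field}\\
\dot\rho=\mathcal L\rho=-i[H,\rho]+\sum_{j=1,2}\left(L_j\rho L_j^\dagger-\tfrac12\{L_j^\dagger L_j,\rho\}\right),\label{atom}
\end{gather}
with $L_1=\sqrt{2\gamma_1}\,|2\rangle\langle1|$, $L_2=\sqrt{2\gamma_2}\,|3\rangle\langle2|$ and
\[
H=(\Delta_1+\Delta_2)|1\rangle\langle1|+\Delta_2|2\rangle\langle2|-\left(\gamma_1x_1|1\rangle\langle2|+\gamma_2x_2|2\rangle\langle3|+\text{h.c.}\right).
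\]
Here $x_j$ and $y_j$ are the output and input fields, $C_j$ the cooperative parameters, $\kappa_j$ the cavity decays, and $\theta_j,\Delta_j$ the cavity and atomic detunings. We assume $\gamma_j,\kappa_j,C_j>0$ and $y_1y_2\ne0$, and write
\[
m=\gamma_2/\gamma_1,\qquad \eta=|y_1|^2/m,\qquad k_j=\kappa_j/\gamma_j,\qquad n=\rho_{11}+\rho_{22},\qquad N=n+m\rho_{11}.
\]
For fixed fields, every nonzero subspace invariant under $L_1$ and $L_2$ contains $|3\rangle$. Equation~(\ref{atom}) therefore has a unique stationary state, which attracts all others~\cite{sw}.

\emph{Balance laws.} The populations obey
\begin{equation}
\dot\rho_{11}=-2\gamma_1[\rho_{11}+\re(ix_1^*\rho_{12})],\qquad
\dot n=-2\gamma_2[\rho_{22}+\re(ix_2^*\rho_{23})].\label{pop}
\end{equation}
Hence $E_1=|x_1|^2/k_1+2C_1\rho_{11}$ and $E_2=|x_2|^2/k_2+2C_2n$ satisfy
\begin{equation}
\dot E_j=2\gamma_j[\re(y_jx_j^*)-|x_j|^2-2C_j\rho_{jj}].\label{bal}
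\end{equation}
Using $|\rho_{jl}|^2\le\rho_{jj}\rho_{ll}$, we obtain for every steady state
\begin{equation}
|x_j|\le|y_j|,\qquad 2C_j\rho_{jj}\le|y_j|^2/4,\qquad \rho_{11}\le|y_1|^2\rho_{22},\qquad \rho_{22}\le|y_2|^2.\label{ss}
\end{equation}

\emph{Positivity.} Along every solution, $\rho(t)$ is positive definite for $t>0$. To see this, note that solutions are analytic in $t$ and that none of $x_1,\rho_{22},\rho_{11}$ vanishes identically:
\begin{itemize}
\item If $x_1\equiv0$, then $\rho_{12}$ is a nonzero constant while $\rho_{11}\to0$, which is impossible.
\item If $\rho_{22}\equiv0$, the equations give in turn $\rho_{11}\equiv0$, $x_2\equiv0$ and $y_2=0$.
\item If $\rho_{11}\equiv0$, the equation for $\rho_{12}$ gives $x_1\rho_{22}\equiv0$.
\end{itemize}
Let $K(t,s)$ be the propagator of $-iH-\frac12\sum_jL_j^\dagger L_j$. Then
\[
\rho(t)\ge\int_0^tK(t,s)\left[2\gamma_1\rho_{11}(s)|2\rangle\langle2|+2\gamma_2\rho_{22}(s)|3\rangle\langle3|\right]K(t,s)^\dagger\,ds .
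\]
If $\rho(t)\varphi=0$, the second and third components of $K(t,s)^\dagger\varphi$ vanish for all $s$. Since $x_1\not\equiv0$, the first vanishes too, so $\varphi=0$.

\emph{Weak-field variables.} For a scale $R>0$, put $x_1=\sqrt m\,X$, $y_1=\sqrt m\,Y$, $x_2=RB$, $A=2C_1R^2$ and
\begin{gather*}
\rho_{23}=iRU,\qquad \rho_{13}=-\sqrt m\,RV,\qquad \rho_{12}=i\sqrt m\,R^2(VU^*+\Sigma/m),\\
\rho_{11}=R^2(m|V|^2+P),\qquad \rho_{22}=R^2(|U|^2+Q).
\end{gather*}
The variables $P,Q,\Sigma$ describe the incoherent excitation fed by the cascade. With a prime for $\gamma_1^{-1}d/dt$ and $d_j=\Delta_j/\gamma_1$, substitution gives
\begin{equation}
\begin{aligned}
X'&=k_1[Y-(1+i\theta_1)X-A(VU^*+\Sigma/m)], & B'&=(\kappa_2/\gamma_1)[y_2/R-(1+i\theta_2)B-2C_2U],\\
U'&=m(B-U-X^*V)-id_2U, & V'&=XU-(1+id_1+id_2)V,\\
\Sigma'&=mX(Q-P)-(m+1+id_1)\Sigma, & P'&=2\re(X^*\Sigma)-2P,\\
Q'&=2P-2\re(X^*\Sigma)+2m(|V|^2-Q).
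\end{aligned}\label{weak}
\end{equation}
The exact atomic equations contain further terms equal to $R^2$ times polynomials. The full model is thus a regular perturbation of Eqs.~(\ref{weak}), which we call the case $R=0$.

\section{Stability bounds and stability map}\label{stab}

\subsection{A dissipation inequality}

Let $(\delta x_j,\delta\rho)$, with $\Tr\delta\rho=0$, solve the equations linearized about any solution. Define the Hermitian matrix $S$ by $\delta\rho=S\rho+\rho S$, and set
\[
W=\sum_j\frac{\gamma_j|\delta x_j|^2}{2\kappa_jC_j}+\Tr\rho S^2,\qquad
\mathcal F=\sum_j\frac{\gamma_j|\delta x_j|^2}{C_j},\qquad
\mathcal D=\sum_j\Tr\left(\rho[L_j,S]^\dagger[L_j,S]\right).
\]

\medskip\noindent\textbf{Lemma.} \emph{The form $\mathcal F+\mathcal D$ is positive definite, and}
\begin{equation}
\dot W\le-(1-\sqrt\Lambda)(\mathcal F+\mathcal D),\qquad
\Lambda=\frac{2C_1\rho_{11}}{m}(1+4N)+12C_2N.\label{key}
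\end{equation}

\noindent\emph{Proof.} We have $\frac{d}{dt}\Tr\rho S^2=\Tr(\delta\dot\rho\,S)-\Tr(\dot\rho S^2)$ and $\delta\dot\rho=\mathcal L\delta\rho-i[\delta H,\rho]$. The identity
\[
\mathcal L^\dagger(S^2)-S\mathcal L^\dagger S-(\mathcal L^\dagger S)S=\sum_j[L_j,S]^\dagger[L_j,S]
\]
shows that the terms containing $\mathcal L$ contribute $-\mathcal D$, as in Ref.~\cite{rs}. The term containing $\delta H$ contributes $2\im\Tr(\delta H\rho S)$. Adding the field equations cancels the terms in $(\rho S)_{21}$ and $(\rho S)_{32}$, and leaves
\begin{equation}
\dot W=-\mathcal F-\mathcal D-4\im\left[\gamma_1\delta x_1^*(\rho S)_{12}+\gamma_2\delta x_2^*(\rho S)_{23}\right].\label{Wdot}
\end{equation}

Let $\Phi_j$ and $\Psi_j$ be the rows of $\rho^{1/2}$ and $S\rho^{1/2}$, so that $\rho_{jl}=\Phi_j\Phi_l^\dagger$ and $(\rho S)_{jl}=\Phi_j\Psi_l^\dagger$. With $t_0=S_{22}-S_{33}$, define
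\[
\mathbf e=\Psi_2-S_{33}\Phi_2=S_{21}\Phi_1+t_0\Phi_2+S_{23}\Phi_3,\qquad \mathbf f=\Psi_1-S_{22}\Phi_1 .
\]
Summing the squared rows of $[L_j,S]\rho^{1/2}$ gives $\mathcal D=2\gamma_2Z^2$, where $Z^2=z_1^2+\dots+z_6^2$ and
\[
(z_1,\dots,z_6)=\left(\|\mathbf e\|,\ \sqrt{\rho_{22}}|S_{13}|,\ \sqrt{\rho_{22}}|S_{23}|,\ \frac{\|\mathbf f\|}{\sqrt m},\ \sqrt{\frac{\rho_{11}}m}|S_{12}|,\ \sqrt{\frac{\rho_{11}}m}|S_{23}|\right).
\]
If $Z=0$, then $S$ is a multiple of the identity, and $\Tr\rho S=0$ forces $S=0$. This proves definiteness.

The condition $\Tr\rho S=\sum_j\Psi_j\Phi_j^\dagger=0$ reads
\[
-S_{33}=\mathbf f\Phi_1^\dagger+t_0\rho_{11}+\mathbf e\Phi_2^\dagger+S_{31}\rho_{13}+S_{32}\rho_{23}.
\]
The definition of $\mathbf e$ gives $|t_0|\sqrt{\rho_{22}}\le\|\mathbf e\|+\sqrt{\rho_{11}}|S_{12}|+|S_{23}|$. Therefore
\[
\sqrt{\rho_{22}}|S_{33}|\le nz_1+\sqrt{\rho_{11}}z_2+\sqrt{\rho_{22}}z_3+\sqrt{m\rho_{11}\rho_{22}}\,z_4+\sqrt m\rho_{11}z_5+\sqrt{m\rho_{11}}\,z_6 .
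\]
The squares of these six coefficients sum to $(1+n)N\le2N$. By the Cauchy--Schwarz inequality and $n\le N$,
\begin{align*}
|(\rho S)_{12}|&\le\sqrt{\rho_{11}}\left(z_1+\sqrt{\rho_{22}}|S_{33}|\right)\le\sqrt{\rho_{11}(1+4N)}\,Z,\\
|(\rho S)_{23}|&\le\sqrt{\rho_{11}}z_2+\sqrt{\rho_{22}}z_3+\sqrt{\rho_{22}}|S_{33}|\le(\sqrt n+\sqrt{2N})Z\le\sqrt{6N}\,Z.
\end{align*}
The last term of Eq.~(\ref{Wdot}) is thus at most $2\sqrt{\Lambda\mathcal F\mathcal D}\le\sqrt\Lambda(\mathcal F+\mathcal D)$. \hfill$\square$

\subsection{The exact instability threshold}

\noindent\textbf{Theorem 1.} \emph{If}
\begin{equation}
\eta+22(1+2m)^2|y_2|^2<4,\label{thr}
\end{equation}
\emph{the steady state is unique and linearly stable for all $C_j,\kappa_j,\theta_j,\Delta_j$. Conversely, for every $m$, every $\eta>4$ and every sufficiently small $|y_2|$, some choice of $C_j,\theta_j,\Delta_j$ gives at least three steady states. This holds for all $\kappa_j$, and not all of these states are linearly stable.}

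\medskip\noindent\emph{Proof.} Assume Eq.~(\ref{thr}). By Eq.~(\ref{ss}), $N\le b\rho_{22}\le b|y_2|^2$ with $b=1+(1+m)|y_1|^2\le(1+2m)^2$. Hence
\[
\Lambda\le\tfrac14\eta\,(1+4b|y_2|^2)+\tfrac32b|y_2|^2\le\tfrac14\left(\eta+22b|y_2|^2\right)<1,
\]
and the Lemma makes every steady state linearly stable.

The set of density matrices and fields with $|x_j|\le|y_j|+2C_j+1$ is compact, convex and forward invariant. All steady states lie in its interior, so the negative of the vector field has degree one on it. Each linearly stable steady state contributes $+1$. If all are stable, there is therefore exactly one.

For the converse, use Eqs.~(\ref{weak}) with a large number $\Delta$ and
\[
\Delta_2=-\Delta_1=\gamma_2\Delta,\qquad \theta_1=0,\qquad \theta_2=\Delta^2,\qquad 2C_2=\Delta^3,\qquad y_2=R(1+i\theta_2).
\]
Since $2C_2/(1+i\theta_2)=-i\Delta+O(1/\Delta)$, the shift produced by cavity 2 cancels the detuning of $U$. For given $X$ and $R=0$, the steady-state equations for $(B,U,V)$ and then for $(\Sigma,P,Q)$ are linear and nonsingular. They give
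\[
U=(1+|X|^2)^{-1}+O(1/\Delta),\qquad V=XU,\qquad \Sigma=O(1/\Delta).
\]
This solution persists for small $R$, uniformly for bounded $X$. The equation for $X$ becomes
\[
|Y|=|X|\left[1+\frac{A}{(1+|X|^2)^2}\right]+O(1/\Delta)+O(R^2).
\]
Take $A=4(\sqrt\eta-1)$. At $|X|=1$ the leading term equals $\sqrt\eta$ and has slope $2-\sqrt\eta<0$. It vanishes at $X=0$ and is unbounded, so it crosses $\sqrt\eta$ at least three times. Three solutions persist when $\Delta$ is large and $R$ is then small. The phases of $y_1,y_2$ can be absorbed in the variables. By the degree argument, not all steady states are stable. \hfill$\square$

\medskip
The constant has a simple origin. Atoms in $|1\rangle$ amplify fluctuations of $x_1$ jointly with those of the lower coherence. This gain can beat the losses only if $2C_1\rho_{11}$ reaches $m$, while the input flux limits $2C_1\rho_{11}$ to $|y_1|^2/4$. Without $P,Q,\Sigma$, Eqs.~(\ref{weak}) describe a three-wave interaction, and the threshold corresponds to the symmetry breaking known in intracavity type-II frequency doubling~\cite{ou}.

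The Lemma also gives the price of a weak lower field. Since $\rho_{11}\le|y_1y_2|^2$, an unstable steady state at fixed $m,\eta$ and $y_2\to0$ requires
\begin{equation}
C_1|y_2|^2\ge\frac1{2\eta}-o(1).\label{price}
\end{equation}

\subsection{Global convergence}

A stable steady state could still coexist with a chaotic attractor. To exclude this, define
\[
\eta_g(k_1)=k_1\quad(k_1\le2),\qquad \eta_g(k_1)=4(1-1/k_1)\quad(k_1\ge2).
\]

\noindent\textbf{Theorem 2.} \emph{Fix $\gamma_j,\kappa_j$ and $\eta_1<\eta_g(k_1)$. There is $r_0>0$ such that, for $\eta\le\eta_1$, $|y_2|<r_0$ and all $C_j,\theta_j,\Delta_j$, every solution converges to the unique steady state.}

\medskip\noindent\emph{Proof.} Completing the square in Eq.~(\ref{bal}) gives
\[
\dot E_1\le\gamma_1\min(k_1,2)\left(|y_1|^2/\eta_g-E_1\right).
\]
Hence $\limsup 2C_1\rho_{11}/m\le\eta_1/\eta_g<1$, and eventually $|x_1|^2\le M:=mk_1$. Equation~(\ref{pop}) then gives $\dot\rho_{11}\le\gamma_1(M\rho_{22}-\rho_{11})$. For $\tilde n=n+m\rho_{11}/(2M)$, it follows that
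\begin{align*}
\frac{d}{dt}\left(\frac{|x_2|^2}{k_2}+2C_2\tilde n\right)&\le\gamma_2\left[|y_2|^2-|x_2|^2-C_2\left(3\rho_{22}+\frac{\rho_{11}}{M}\right)\right],\\
\frac{d\tilde n}{dt}&\le\gamma_2\left[|x_2|^2-\frac{\rho_{22}}2-\frac{\rho_{11}}{2M}\right].
\end{align*}
The first inequality bounds $\limsup|x_2|^2$ and $\limsup C_2N$ by a constant times $|y_2|^2$. The second then does the same for $\limsup N$. The constants depend only on $\gamma_j,\kappa_j$. Thus $\limsup\Lambda<1$ for small $r_0$.

The velocity $(\dot x_j,\dot\rho)$ solves the linearized equations. Applying the Lemma to it gives $\int^\infty|\dot x_j|^2dt<\infty$. Since $\ddot x_j$ is bounded, $\dot x_j\to0$. The fields are therefore constant along each orbit in the $\omega$-limit set. On such an orbit $\rho$ solves Eq.~(\ref{atom}) with fixed fields and is bounded for all real times, so it is stationary. For small $r_0$, Theorem 1 shows that there is only one steady state. \hfill$\square$

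\medskip
Table~\ref{map} combines these bounds with the results of the next section.

\begin{table}[h]
\begin{tabular}{|l|l|l|}
\hline
Input & Dynamics & Parameters\\
\hline\hline
$\eta<\eta_g(k_1)$ & all solutions converge & all $C_j,\theta_j,\Delta_j$\\
$\eta<4$ & unique stable steady state & all $C_j,\theta_j,\Delta_j,\kappa_j$\\
$\eta>4$ & multiple steady states are possible & any $m,\kappa_j$\\
$\eta$ near $49/8$ & strange attractors are possible & $m=1$, any $k_1$, small $\kappa_2$\\
$\eta$ near $4$ & strange attractors are possible & any $k_1$, large $m$, small $\kappa_2$\\
$\eta$ near $4\sqrt{1+1/m}$ & strange attractors are possible & any $m$, small $k_1$ and $\kappa_2$\\
\hline
\end{tabular}
\caption{Stability map for $y_2\to0$, with $\eta=\gamma_1|y_1|^2/\gamma_2$.}\label{map}
\end{table}

\section{Non-linear dynamics}\label{dyn}

A Shilnikov orbit is a homoclinic orbit to a saddle-focus whose leading eigenvalues $\lambda_u$ and $-\varrho\pm i\omega$ satisfy $0<\varrho<\lambda_u$. It implies Smale horseshoes, which persist on an open set of parameters. A strange attractor is a compact invariant set that attracts an open set and has a dense orbit with a positive Lyapunov exponent.

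\medskip\noindent\textbf{Theorem 3.} \emph{Let $\Delta_1=\Delta_2=\theta_1=0$, and consider any of these cases:}
\begin{itemize}
\item[(a)] \emph{$m=1$, $k_1$ is arbitrary and $\eta_0=49/8$.}
\item[(b)] \emph{$k_1$ and $\delta>0$ are arbitrary, $m$ is sufficiently large, and $\eta_0$ is a suitable number within $\delta$ of $4$.}
\item[(c)] \emph{$m$ is arbitrary, $k_1$ is sufficiently small, and $\eta_0$ is either $4\sqrt{1+1/m}$ or a suitable number below $27$.}
\end{itemize}
\emph{There is $A>0$ such that the following holds for all sufficiently small $\kappa_2$ and $R$, with $C_1=A/(2R^2)$. Equations~(\ref{field}) and (\ref{atom}) have a Shilnikov orbit for some $(y_1,C_2,\theta_2)$, and a strange attractor for a set of $(y_1,C_2,\theta_2)$ of positive measure. The input $y_2$ is given by Eq.~(\ref{scal}) below. As $\kappa_2,R\to0$,}
\[
\eta\to\eta_0,\qquad |y_2|/R\to2/\sqrt3,\qquad \theta_2\to1/\sqrt3,\qquad C_2=O(\kappa_2),
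\]
\emph{and $\rho_{11}+\rho_{22}=O(|y_2|^2)$ on these invariant sets.}

\medskip
The proof first locates a turning point of cavity 1 with the field in cavity 2 frozen, and then releases that field. The feedback is negative: a rise in $x_1$ makes the lower transition more transparent, this raises $x_2$, and the larger $x_2$ increases the absorption of $x_1$.

\subsection{Turning points with the lower field frozen}

Write $z=(X,U,V,\Sigma,P,Q)\in\mathbb R^{10}$ and $z'=F(z,B,Y)$. For real $X,B>0$ the steady states are real and form a surface $z(X,B)$, $Y=\mathcal Y(X,B)$. We seek a point with $B=1$ at which
\begin{equation}
\mathcal Y_X=0,\qquad \mathcal Y_{XX}\ne0,\qquad \mathcal Y_B>0,\qquad U_X<0,\label{fold}
\end{equation}
and at which $D_zF$ has a simple zero eigenvalue, with all others in the open left half-plane. Such a point persists for small $R$ and depends smoothly on $R^2$, so it suffices to find it at $R=0$.

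With $J=X^2$ and $\beta=m/(m+1)$, Eqs.~(\ref{weak}) give
\[
U=\frac B{1+J},\quad V=XU,\quad Q=V^2,\quad \Sigma=\frac{\beta XQ}{1+\beta J},\quad P=X\Sigma,\quad
\mathcal Y=X\left[1+\frac{AB^2}{(1+J)(1+\beta J)}\right].
\]
The last two conditions in Eq.~(\ref{fold}) always hold. Define
\[
s(J)=\frac{2J}{1+J}+\frac{2\beta J}{1+\beta J}.
\]
Any $J$ with $s>1$ is a turning point if $A=(1+J)(1+\beta J)/(s-1)$. At that point
\begin{equation}
\eta_0=\frac{Js^2}{(s-1)^2},\qquad X\mathcal Y_{XX}=\frac{\mathcal N}{s-1},\qquad \mathcal N=s(s-1)-2J\frac{ds}{dJ}.\label{turn}
\end{equation}
The atomic block of $D_zF$ is stable, because it is block triangular with the spectrum of $\mathcal L$ at $x_2=0$ on traceless matrices. It remains to check $\mathcal N\ne0$ and the rest of the spectrum.

\medskip\emph{Case (a).} Take $J=2$. Then $s=7/3$, $A=9/2$, $\eta_0=49/8$ and $\mathcal N=11/9$. Multiply $U,V,B$ by $3$ and $\Sigma,P,Q$ by $9$, which replaces $A$ by $1/2$. The steady state becomes $X=V=\sqrt2$, $U=P=1$, $Q=2$, $\Sigma=1/\sqrt2$. Real and imaginary perturbations decouple. Real perturbations with exponent $\lambda$ obey
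\begin{gather*}
(\lambda+1)\delta U=-\sqrt2(\delta V+\delta X),\qquad(\lambda+1)\delta V=\sqrt2\,\delta U+\delta X,\\
(\lambda+2)\delta\Sigma=\delta X+\sqrt2(\delta Q-\delta P),\qquad(\lambda+2)\delta P=\sqrt2(2\delta\Sigma+\delta X),\qquad(\lambda+2)\delta Q=4\sqrt2\,\delta V-\lambda\,\delta P.
\end{gather*}
With the stable polynomials $p_2=\lambda^2+2\lambda+3$ and $p_3=\lambda^3+6\lambda^2+20\lambda+16$, we obtain
\[
\mathcal T(\lambda)=\frac{\delta(VU+\Sigma)}{\delta X}=-\frac{\lambda+5}{p_2}+\frac{\lambda^2p_2+8(\lambda+2)(\lambda-1)}{p_2p_3}=-\frac{9\lambda^3+39\lambda^2+108\lambda+96}{p_2p_3}.
\]
The characteristic equation is $1+\lambda/k_1+\mathcal T/2=0$. For $\lambda=i\omega$ and $w=\omega^2$,
\[
|p_2p_3|^2\left(4-|\mathcal T|^2\right)=w\left[4w^2(w-3)^2+783w^2-361w+1264\right]\ge0 .
\]
By the maximum principle $|\mathcal T|\le2$ for $\re\lambda\ge0$, whereas $|1+\lambda/k_1|>1$ there unless $\lambda=0$. The root $\lambda=0$ is simple, since $\mathcal T(0)=-2$ and $d\mathcal T/d\lambda=19/12>0$ at zero.

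The imaginary parts obey
\[
(\lambda+1)\delta U=\sqrt2(\delta X-\delta V),\qquad(\lambda+1)\delta V=\delta X+\sqrt2\,\delta U,\qquad(\lambda+2)\delta\Sigma=\delta X .
\]
Their characteristic equation is
\[
1+\frac\lambda{k_1}+\frac{3-\lambda}{2p_2}+\frac1{2(\lambda+2)}=0 .
\]
On the imaginary axis, $4|p_2|^2-|3-\lambda|^2=4w^2-9w+27>0$. The third term therefore has modulus below one for $\re\lambda\ge0$, and the left side has positive real part there. The spectral condition holds for every $k_1$.

\medskip\emph{Case (b).} As $m\to\infty$, the variables $U,\Sigma,Q$ form a stable triangular block with rates of order $m$. The remaining eigenvalues converge to those of
\[
X'=k_1[Y-X-AV(1-XV^*)],\qquad V'=X-(1+|X|^2)V,\qquad P'=2|XV|^2-2(1+|X|^2)P .
\]
At $\beta=1$ and $J=1$ we have $A=4$, $V=1/2$ and $\eta_0=4$. The eigenvalues are $0,-2,-4$ and the two roots of $\lambda^2+2\lambda+4k_1$. At $\beta=1$ we also have $\mathcal N=12J(J-1)/(1+J)^2$. Choose $J$ slightly above $1$, and then $m$ large. By continuity $\mathcal N\neq0$, $\eta_0$ is close to $4$, and nine eigenvalues are stable. The tenth vanishes because $\mathcal Y_X=0$.

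\medskip\emph{Case (c).} For small $k_1$, eight eigenvalues are close to those of the stable atomic block. Of the other two, one is zero and one is $-k_1\mathcal Y/X+O(k_1^2)<0$. The choice $J=\beta^{-1/2}$ gives $s=2$, $\eta_0=4\sqrt{1+1/m}$ and $\mathcal N=2(J-1)^2/(J+1)^2>0$. The choice $J=3$ gives $s>3/2$, hence $\eta_0<27$, and $\mathcal N=72\beta^2/(1+3\beta)^2>0$.

\subsection{Reduction to three variables}

Let $(z_0,Y_0)$ be the turning point for a small $R$, with $U$ component $U_0$. The vector $r=\partial_Xz$ spans the kernel of $D_zF$. Let $\ell$ be the left null vector with $\ell r=1$, and put $\sigma=\ell F_Y$. Differentiating $F(z(X,B),B,\mathcal Y(X,B))=0$ and applying $\ell$ gives
\begin{equation}
\ell D_z^2F(r,r)=-\sigma\mathcal Y_{XX},\qquad \ell F_{\re B}=-\sigma\mathcal Y_B,\qquad \ell F_{\im B}=0 .\label{coef}
\end{equation}
The last relation follows from invariance under a common phase rotation of $B,U,V$.

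We claim that $\sigma>0$. Eliminating the stable atomic block shows that $\det(-D_zF)$ is a positive multiple of $\mathcal Y_X$. The small eigenvalue along the response curve is therefore a negative multiple of $\mathcal Y_X$. Its derivative at the turning point is $\ell D_z^2F(r,r)=-\sigma\mathcal Y_{XX}$, which proves the claim.

Now set
\begin{equation}
\begin{gathered}
\kappa_2=\epsilon\gamma_1,\qquad C_2=\epsilon c,\qquad Y=Y_0+\epsilon^2\hat Y,\qquad y_2=R(1+i\theta_2+2C_2U_0),\\
z=z_0+\epsilon\hat z,\qquad B=1+\epsilon^2\hat B .
\end{gathered}\label{scal}
\end{equation}
The full equations become
\begin{align*}
\hat z'&=D_zF\,\hat z+\epsilon\left[\tfrac12D_z^2F(\hat z,\hat z)+D_BF\,\hat B+F_Y\hat Y\right]+O(\epsilon^2),\\
\hat B'&=\epsilon\left[-(1+i\theta_2)\hat B-2c\,\hat U\right].
\end{align*}
At $\epsilon=0$, the set $\hat z=\zeta r$, with $\zeta$ and $\hat B$ arbitrary, is a normally attracting three-dimensional manifold of equilibria. By Fenichel's theorem~\cite{fenichel}, any compact part of it persists as an attracting, locally invariant manifold $\hat z=\zeta r+O(\epsilon)$, with $\zeta=\ell\hat z$. It is smooth to any prescribed finite order in the variables and parameters. These statements are uniform in small $R$.

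Use the slow time $T=\epsilon\gamma_1t$, put $a=-\sigma\mathcal Y_{XX}/2\ne0$, and define
\[
u=a\zeta,\qquad \xi+i\psi=a\sigma\mathcal Y_B\hat B,\qquad \mu=a\sigma\hat Y,\qquad h=-2c\,\sigma\mathcal Y_BU_X .
\]
By Eq.~(\ref{coef}), the flow on the manifold is
\begin{equation}
u_T=\mu+u^2-\xi,\qquad \xi_T=-\xi+\theta_2\psi+hu,\qquad \psi_T=-\psi-\theta_2\xi,\label{red}
\end{equation}
up to terms that are $O(\epsilon)$ together with their derivatives. The parameters $\mu$, $h$ and $\theta_2$ are independent. Since $\sigma\mathcal Y_BU_X<0$, every $h>0$ corresponds to a physical value $C_2>0$.

\subsection{Homoclinic orbits and strange attractors}

We use the following theorem of Ib\'a\~nez and Rodr\'iguez~\cite{ir}, with the nondegeneracy computation supplied in Ref.~\cite{bir}. Its statement on attractors rests on the theory of homoclinic bifurcations~\cite{mv,homburg}. Consider a three-parameter family
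\begin{equation}
q_{TTT}=\lambda_1+\lambda_2q_T+\lambda_3q_{TT}+G(q,q_T,q_{TT};\lambda),\label{nil}
\end{equation}
where $G$ and its first derivatives in $(q,q_T,q_{TT})$ vanish at the origin. Suppose that the coefficients of $q^2$ and $qq_T$ in $G$ are nonzero at $\lambda=0$. Then every neighborhood of $\lambda=0$ contains parameters with a Shilnikov orbit near the origin, and a set of positive measure with H\'enon-like strange attractors near the origin. Only finitely many derivatives are needed, so the theorem applies on invariant manifolds, as in Ref.~\cite{drubi}.

Put $\Theta=1+\theta_2^2$, $u_0=h/(2\Theta)$ and $q=-\psi/(\theta_2h)-u_0/\Theta$. The last two of Eqs.~(\ref{red}) give
\[
\xi=h(q_T+q+u_0/\Theta),\qquad u=u_0+q_{TT}+2q_T+\Theta q .
\]
The first then takes the form~(\ref{nil}), with
\[
\lambda_1=\mu-u_0^2,\qquad \lambda_2=4u_0-\Theta-2\Theta u_0,\qquad \lambda_3=2u_0-2,\qquad G=(\Theta q+2q_T+q_{TT})^2 .
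\]
All three $\lambda_j$ vanish at
\begin{equation}
\mu=1,\qquad h=8/3,\qquad \theta_2=1/\sqrt3 .\label{point}
\end{equation}
There the Jacobian $\partial(\lambda_1,\lambda_2,\lambda_3)/\partial(\mu,\Theta,u_0)$ is triangular with diagonal $(1,-3,2)$. The coefficients of $q^2$ and $qq_T$ are $16/9$ and $16/3$.

These properties survive the $O(\epsilon)$ terms. Indeed, $(q,q_T,q_{TT})$ remain local coordinates, and the right side of the equation for $q_{TTT}$ changes by $O(\epsilon)$ along with its derivatives. Since the coefficient of $q^2$ is nonzero, a small shift of $q$ removes the term linear in $q$. The new map from $(\mu,h,\theta_2)$ to $\lambda$ is $C^1$-close to the old one. It therefore vanishes at a point near~(\ref{point}) and is a local diffeomorphism there.

The quoted theorem now applies to the exact flow on the invariant manifold. That manifold is normally attracting, so its strange attractors attract open sets in the full twelve-dimensional phase space. They lie within $O(\epsilon)$ of the turning point in the variables of Eqs.~(\ref{weak}). There $\rho$ is positive definite, uniformly in these variables, because $P>0$ and $PQ>\Sigma^2/m$. The limits stated in Theorem 3 follow from Eqs.~(\ref{scal}) and (\ref{point}). \hfill$\square$

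\subsection{The threshold for chaos}

For fixed $\gamma_j,\kappa_j$, take the infimum of those $\eta$ for which some choice of $C_j,\theta_j,\Delta_j$ and $0<|y_2|<r_0$ gives a strange attractor. Let $\eta_c$ be its limit as $r_0\to0$. Theorems 2 and 3 give, in each case of Theorem 3,
\begin{equation}
\eta_g(k_1)\le\eta_c\quad\text{for every }\kappa_2,\qquad \limsup_{\kappa_2\to0}\eta_c\le\eta_0 .
\end{equation}
Since $\eta_g\to4$ as $k_1\to\infty$, case (b) makes these bounds meet. For any $\delta>0$, we have $|\eta_c-4|<\delta$ once $k_1$ is chosen large, then $m$ large, and then $\kappa_2$ small.

For $\gamma_1=\gamma_2$, case (a) gives chaos as $|y_1|\to7/\sqrt8\simeq2.47$ and $y_2\to0$. This holds for every $\kappa_1$, including the value $\kappa_1=\gamma_1$ of Ref.~\cite{bw}. Along this family $C_1|y_2|^2\to3$, which is the slowest order of growth of $C_1$ allowed by Eq.~(\ref{price}). Case (c) gives chaos with $|y_1|^2<27\gamma_2/\gamma_1$, so both normalized inputs can be arbitrarily small when $\gamma_1\gg\gamma_2$.

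\section{Conclusions and remarks}\label{conc}

With a weak lower field, the double-cavity ladder system has the exact instability threshold $|y_1|^2=4\gamma_2/\gamma_1$. Strange attractors occur at less than seven times this intensity for every ratio of atomic decays, with the atoms arbitrarily close to their ground state. In the limit described above, the threshold for chaos coincides with the threshold for instability.

Some questions remain open. At fixed $\gamma_2/\gamma_1$ we have only bracketed the threshold for chaos. For $\eta_g\le\eta<4$ we have not excluded an attractor coexisting with the stable steady state. The attractors constructed here are small and slow, they need large $C_1$ and small $C_2,\kappa_2$, and the proof gives no numerical size for their parameter region. It does not certify the particular attractors computed in Ref.~\cite{bw}. All statements concern the mean-field equations, without quantum noise.

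\end{document}
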